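# Gap stability for fermions with non-summable long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral gap of a free fermion system survives two-body interactions that are small only in operator norm. Let $H_0$ be a gapped quadratic Hamiltonian, and let $O_x^a$ be on-site observables that change sign under an on-site symmetry of $H_0$. If the coupling matrix $J$ has $\ell^2$ operator norm below a volume-independent constant, then $H_0+\frac12\sum J^{ab}_{xy}O_x^aO_y^b$ has a unique ground state and a volume-independent gap. The free energy is analytic in the coupling at every temperature. The gap theorem also holds for quantum spin systems with product ground states.

We assume no decay, sign condition or translation invariance for $J$, and the observables need not commute. The result covers dipolar couplings in three dimensions, oscillating RKKY couplings, mean-field spin-glass couplings, and power laws $\pm|x-y|^{-\varpi}$ with random translation-invariant signs for every $\varpi>d/2$.

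The proof decouples the interaction by a Gaussian field and writes the resulting polymer weights as mixtures of Gaussians. An induction based on a maximum principle then shows that the partition function has no zeros.

## 1 Introduction

Gapped quadratic Hamiltonians are the basic models of insulators and superconductors, and one would like to know which interactions leave their many-body gap open. Hastings [11] and Koma [13] proved stability for weak, exponentially decaying interactions. De Roeck and Salmhofer [7] allow absolutely summable kernels. Teufel [20] constructs the gapped bulk state and a quasi-local spectral flow for two-site interactions that decay with exponent $\varpi>2d$. For couplings $J_{xy}$, each of these results requires at least that
$$\sup_x\sum_y|J_{xy}|\tag{1.1}$$
be small.

For many interactions of physical interest, (1.1) diverges with the volume. This happens for dipolar forces in three dimensions, for the RKKY interaction, and for mean-field spin glasses. These couplings change sign, and one expects them to be harmless when they are weak. Mean-field theory suggests that the relevant quantity is the spectrum of the matrix $J$. For classical Ising models at high temperature this is a theorem [3, 9], and its proofs use the positivity of the Gibbs measure.

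We prove the corresponding statement for quantum ground states, without any positivity. Consider
$$H=H_0+\frac12\sum_{x\ne y}\sum_{a,b}J^{ab}_{xy}\,O^a_xO^b_y+\sum_X\mathcal V(X).$$
Here $H_0$ is a gapped free system and $\mathcal V$ is a weak summable many-body interaction. Both are invariant under an on-site symmetry that reverses the sign of each $O_x^a$. We show that $H$ has a unique gapped ground state as soon as
$$\|J\|_{\ell^2\to\ell^2}\le\varepsilon_*,\tag{1.2}$$
where $\varepsilon_*>0$ does not depend on the volume. The norm (1.2) is at most of the order of (1.1), and it can be smaller by the square root of the number of sites.

The symmetry removes the mean field $\sum_yJ_{xy}\langle O_y\rangle$, which (1.2) does not control. Without some such assumption the statement is false (Remark 3.4). Two further limitations should be noted. We assume gapped finite-volume free Hamiltonians, and we do not construct a spectral flow. The local field $\sum_yJ_{xy}O_y$ is not bounded in norm uniformly in the volume, so the usual Lieb–Robinson bounds are unavailable.

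Section 2 fixes the setting, and Section 3 states the results and outlines the argument. Sections 4 and 5 contain the two main estimates. Sections 6 and 7 apply them to fermions, and Section 8 treats the infinite-volume limit and spin systems.

## 2 Setting

### 2.1 Algebraic preliminaries

Let $\Lambda$ be a finite set. Each site carries $r$ fermionic modes, described by $2r$ Majorana operators $\gamma_u$, $u=(x,i)$, with $\{\gamma_u,\gamma_v\}=2\delta_{uv}$. Let $\mathcal A_X$ be the algebra generated by the $\gamma_u$ with sites in $X$.

For $A\in\mathcal A_\Lambda$, let $|A|_1$ be the sum of the moduli of its coefficients in the basis of ordered Majorana monomials. This norm is submultiplicative. The monomials are orthonormal for the normalized trace, so
$$|A|_1\le2^{r|X|}\|A\|\qquad(A\in\mathcal A_X).\tag{2.1}$$

An *interaction* assigns an even self-adjoint $\mathcal V(X)\in\mathcal A_X$ to each nonempty $X\subseteq\Lambda$. We set
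$$\|\mathcal V\|_\#:=\sup_x\sum_{X\ni x}e^{(r+7)|X|}\|\mathcal V(X)\|,\qquad V:=\sum_X\mathcal V(X).$$
For a matrix $k$, the Schur norm $\|k\|_{\rm S}$ is the largest row or column sum of $(|k_{uv}|)$.

### 2.2 Free fermion systems

Let $h=h^*=-\bar h$ be a matrix indexed by the Majorana labels, and put
$$H_0:=\frac14\sum_{u,v}h_{uv}\gamma_u\gamma_v=\sum_{|X|\le2}\Phi(X).$$
Here $\Phi(X)$ collects the terms whose set of sites is $X$. Let $P:=\mathbf 1_{(0,\infty)}(h)$.

**Hypothesis 2.1 (Free gap).** The matrix $h$ is invertible, and for some $M\ge1$ and $g>0$,
$$\|h\|_{\rm S}\le M,\qquad\|Pe^{-sh}\|_{\rm S}\le Me^{-gs}\quad(s\ge0).$$

Suppose that $h$ decays exponentially on a metric space of polynomial growth and has no spectrum in $(-g_0,g_0)$. Then the hypothesis holds for every $g<g_0$, with $M$ independent of the volume (Lemma A.2).

Diagonalizing $H_0$ gives $H_0=E_0+K$ with $K=\sum_k\epsilon_kb_k^*b_k$, where the $\epsilon_k\ge g$ are the positive eigenvalues of $h$. Let $N:=\sum_kb_k^*b_k$, and let $\Omega$ be the normalized ground state.

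### 2.3 Long-range interactions

For $x\in\Lambda$ and $1\le a\le p$, let $O_x^a\in\mathcal A_{\{x\}}$ be even and self-adjoint with $\|O_x^a\|\le1$. Let $J=(J^{ab}_{xy})$ be a real symmetric matrix with $J_{xx}=0$, and let $\|J\|$ be its operator norm on $\ell^2(\Lambda;\mathbb C^p)$. Define
$$H_J:=\frac12\sum J^{ab}_{xy}O^a_xO^b_y,\qquad H_\lambda:=H_0+\lambda(H_J+V).$$
Diagonal couplings can be included in $\mathcal V$.

**Hypothesis 2.2 (Symmetry).** There is a real orthogonal matrix $R=\bigoplus_xR_x$ commuting with $h$ such that the automorphism $\vartheta(\gamma_u)=\sum_vR_{uv}\gamma_v$ satisfies
$$\vartheta(O_x^a)=-O_x^a,\qquad\vartheta(\mathcal V(X))=\mathcal V(X).$$

It follows that $\vartheta$ fixes $K$, $N$ and each $\Phi(X)$. Typical cases are the following.

- If $H_0$ is particle–hole symmetric, $O_x$ can be the charge measured from half filling. This includes Chern insulators such as the Haldane model with imaginary second-neighbor hopping and no staggered potential.
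- If $H_0$ is invariant under a spin rotation by $\pi$, the $O_x^a$ can be the spin components perpendicular to the axis.
- If $H_0$ conserves particle number, the $O_x^a$ can be the real and imaginary parts of an on-site pair operator. Here $\vartheta$ multiplies the annihilation operators by $i$.

## 3 Main results

### 3.1 Gap stability and analyticity

**Theorem 3.1.** *Fix $r,p,M,g$ and $0<g'<g$. There is $\varepsilon_*>0$, depending only on these five numbers, with the following property. Assume Hypotheses 2.1 and 2.2 and*
$$\|J\|\le\varepsilon_*,\qquad\|\mathcal V\|_\#\le\varepsilon_*.$$
*Then, for every $\lambda\in[-1,1]$, the lowest eigenvalue of $H_\lambda$ is simple, and all other eigenvalues exceed it by at least $g'$.*

**Theorem 3.2.** *Under the same assumptions,*
$$\operatorname{Tr}e^{-\beta H_\lambda}\ne0\qquad(\beta>0,\ \lambda\in\mathbb C,\ |\lambda|<1).$$
*For $|\lambda|<1$, the free energy $-\beta^{-1}\log\operatorname{Tr}e^{-\beta H_\lambda}$ is a power series in $\lambda$ whose nonconstant coefficients are bounded by $(p+2)\varepsilon_*|\Lambda|$. The same holds for the ground-state energy at real $\lambda$.*

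Both theorems are proved in Section 7.

To pass to infinite volume, let $\Gamma$ be countable and $\Lambda_n\nearrow\Gamma$. Restrict fixed data $J,O,\mathcal V$ on $\Gamma$ to $\Lambda_n$, and choose free Hamiltonians $H_0^{(n)}$ such that $[H_0^{(n)},A]$ converges in norm for every local $A$. Suppose that the resulting Hamiltonians $H^{(n)}$, at $\lambda=1$, satisfy the assumptions of Theorem 3.1 with common constants. Let $\omega_n$ be their ground states, and write $O(f):=\sum f_x^aO_x^a$.

**Corollary 3.3.** *There is $\chi<\infty$, independent of $n$, such that $\omega_n(O(f)^2)\le\chi\|f\|_2^2$ for all real $f$. Every weak-$*$ limit point $\omega$ of $(\omega_n)$ satisfies the bulk gap inequality*
$$\lim_{n\to\infty}\omega\big(A^*[H^{(n)},A]\big)\ge g'\big(\omega(A^*A)-|\omega(A)|^2\big)$$
*for all local $A$. The existence of the limit is part of the statement.*

**Remark 3.4 (Role of the hypotheses).** Smallness of $\|J\|$ cannot be weakened to smallness of the $\ell^2$ norms of the rows. In the Curie–Weiss model $J_{xy}=-c/|\Lambda|$ in a transverse field, these norms tend to zero, yet the gap closes for large $c$.

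The symmetry cannot simply be dropped either. The Hamiltonian
$$\sum_{x=0}^kn_x-\frac1k\,n_0\sum_{y=1}^k(1-n_y)$$
has $\|J\|=k^{-1/2}$ and two ground states. We do not know whether Theorem 3.1 holds without symmetry when the mean field is subtracted self-consistently.

### 3.2 Spin systems with product ground states

Now let each site carry the Hilbert space $\mathbb C^r$, and use the notation above without reference to parity.

**Theorem 3.5.** *Fix $r,p,M,\Delta$. There is $\varepsilon_*>0$, depending only on these numbers, with the following property. Let $0\le k_x\le M$ be on-site Hamiltonians with one-dimensional kernel and gap at least $\Delta$. Let $u_x$ be unitaries commuting with $k_x$ such that $u_xO_x^au_x^*=-O_x^a$ and each $\mathcal V(X)$ commutes with $\bigotimes_xu_x$. If $\|J\|,\|\mathcal V\|_\#\le\varepsilon_*$, then $\sum_xk_x+H_J+V$ has a unique ground state and a gap of at least $\Delta/3$.*

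For spins in a magnetic field, this allows arbitrary couplings between the components perpendicular to the field.

Restricting $J$ to a subset does not increase its norm. Small multiples of the following couplings therefore satisfy our assumption for samples of any shape and any dilution.

1. **Dipolar couplings** on a uniformly discrete subset of $\mathbb R^3$. Point dipoles interact like disjoint uniformly magnetized balls, and $\nabla\Delta^{-1}\nabla\cdot$ is an orthogonal projection on $L^2$. The dipolar matrix and its blocks are thus bounded.
2. **Oscillating couplings** $\cos(k|x-y|)\,|x-y|^{-\varpi}$ on $\mathbb Z^d$, with $k\ne0$ and $\varpi>(d+1)/2$. By stationary phase, the part at distance of order $\ell$ has norm $O(\ell^{(d+1)/2-\varpi})$. For $d\ge2$ this includes the RKKY exponent $\varpi=d$.
3. **Random signs** $s(x-y)|x-y|^{-\varpi}$ on $\mathbb Z^d$, with $\varpi>d/2$ and independent fair signs subject to $s(-x)=s(x)$. The Salem–Zygmund inequality [12] bounds the part at distance of order $\ell$ by $O(\ell^{d/2-\varpi}\sqrt{\log\ell})$, almost surely. For $\varpi\le d/2$, no choice of signs gives a bounded matrix.
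4. **Spin-glass couplings**, that is, independent centered Gaussians of variance $1/|\Lambda|$. Their norm is bounded with probability tending to one.

The unscreened Coulomb kernel is unbounded on $\ell^2$ and is not covered.

### 3.3 Proof strategy

**1. Reduce the gap to the absence of zeros.** We study $\operatorname{Tr}(z^Ne^{-\tau H_\lambda})^m$ as a function of $z$. If it has no zeros in $|z|<e^{g'\tau}$ for large $m$, then the gap is at least $g'$.

**2. Decouple the long-range interaction.** A Gaussian field $\phi$ with covariance proportional to $-J$ replaces $H_J$ by on-site terms. It is white noise in time, and we regularize it by step functions.

**3. Integrate out the fermions.** At fixed $\phi$ the system has only summable couplings. Its partition function is a polymer gas on space-time cells. By the symmetry, each polymer weight is even in $\phi$.

**4. Write the weights as mixtures of Gaussians.** Each weight is an integral of functions $e^{\frac12(\phi,D\phi)}$ with small kernels $D$. This requires a dyadic decomposition of time-ordered exponentials, because the $O_x^a$ do not commute. Evenness removes the linear terms from the exponents.

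**5. Average over the field without expanding in $J$.** Each Gaussian integrates to a determinant. Changing $D$ in one cell changes the logarithm of this determinant by a bounded amount, and the bound involves only $\|J\|$. We then restore the cells one at a time. At each stage the normalized expectation, although its weights are complex, sends holomorphic functions of $D$ with positive real part to numbers with positive real part. It is therefore a contraction in the supremum norm, and no constant accumulates during the induction.

### 3.4 Discussion of related literature

**Stability of gaps.** Besides [7, 11, 13, 20], there are stability theorems for product states [5, 21], for long-range perturbations of Ising phases [14], and for spatially nonlocal perturbations of codes [22]. Their smallness conditions sum absolute values, as in (1.1). They need no symmetry, with the exception of [14], and some give more than we do, notably the spectral flow of [20]. We use the Majorana conventions of [20].

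**Spectral conditions.** Bauerschmidt and Bodineau [3] and Eldan, Koehler and Zeitouni [9] prove functional inequalities for classical spins under a condition on the spectrum of $J$. Manai and Warzel [16] prove correlation bounds for transverse-field Ising models under such a condition. Those quantum models have a positive path integral, and we claim no novelty for that special case. The classical dipole gas was analyzed by renormalization in [10]. To our knowledge, Theorems 3.1 and 3.5 are the first gap theorems under (1.2) that allow a sign problem.

**Methods.** Bravyi, Gosset, Liu and Wong [6] derive gaps from Lee–Yang radii, and Step 1 follows the same principle. Step 3 uses the forest formula [1, 4] and a determinant bound in the spirit of [7, 17]. In Step 4, nearby pairs of times are kept together, as in the theory of rough paths [15]. Bounding resolvents in operator norm instead of expanding them is the idea of Rivasseau's loop vertex expansion [18]. Step 5 extends Dobrushin's induction for polymer gases [8], and it is related to complex cone methods [19] and to the mixture representations of [2].

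## 4 Gaussian averages of polymer gases

Let $\mathcal C$ be a finite set of *cells*, and fix $0<\tau\le1$. Each cell carries a copy $\mathcal E_c$ of $L^2([0,\tau];\mathbb C^p)$, and $\mathcal E:=\bigoplus_c\mathcal E_c$. We write $(\cdot,\cdot)$ for the *bilinear* pairing, to which transposes and symmetry refer. Put $\sigma:=1/(12p)$.

**Definition 4.1.** An *atom* on $Q\subseteq\mathcal C$ is a function on $\mathcal E$ of the form
$$\phi\mapsto\exp\sum_{c\in Q}\Big[(q_c,\phi_c)+\tfrac12(\phi_c,D_c\phi_c)\Big],\qquad\|q_c\|^2\le\sigma,\quad\|D_c\|_{\rm HS}\le\sigma,$$
with $D_c$ symmetric. A *mixture* is an integral of such functions against a complex Borel measure, and its *mass* is the total variation of the measure. Let $\|F\|_Q$ be the infimum of the masses of the mixtures of atoms on $Q$ that represent $F$.

For disjoint $Q$ and $Q'$ we have $\|FF'\|_{Q\cup Q'}\le\|F\|_Q\|F'\|_{Q'}$.

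A random field is *admissible* if $\phi=B\xi$, where $\xi$ is a standard real Gaussian vector of finite dimension, $B$ is a complex linear map with $\|B\|\le1$, and $\mathcal J:=BB^{\mathsf T}$ satisfies
$$\mathcal J_{cc}=0,\qquad\sum_{c'}\|\mathcal J_{cc'}\|^2\le p\qquad(c\in\mathcal C).\tag{4.1}$$

**Proposition 4.2.** *Let $\phi$ be admissible. For each nonempty $Q\subseteq\mathcal C$, let $w_Q$ be an even function, and suppose that*
$$\sup_c\sum_{Q\ni c}24^{|Q|}\|w_Q\|_Q<\tfrac18 .$$
*Then*
$$\mathbb E\sum_{\{Q_i\}\ \rm disjoint}\ \prod_iw_{Q_i}(\phi)\ne0,$$
*where the empty family contributes $1$.*

### 4.1 Removing the linear terms

For a symmetric operator $D=(D_{cc'})$ on $\mathcal E$, set
$$\|D\|_*:=\max_c\Big(\|D_{cc}\|_{\rm HS}+\sum_{c'\ne c}\|D_{cc'}\|_{\rm tr}\Big).$$
The Schur test gives $\|D\|\le\|D\|_*$. We say that $D$ is *supported in* $Q$ if $D_{cc'}=0$ unless $c,c'\in Q$.

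**Lemma 4.3.** *Let $w$ be an even mixture of atoms on $Q$, of mass $\mathfrak m$. Then*
$$w(\phi)=\int\mu(dD)\,e^{\frac12(\phi,D\phi)},$$
*where $\mu$ has total variation at most $4^{|Q|}\mathfrak m$ and is carried by operators supported in $Q$ with $\|D\|_*\le1/(4p)$.*

*Proof.* Put $\ell_c:=(q_c,\phi_c)$. Averaging the representation over $\phi\mapsto\pm\phi$ replaces $\exp\sum_c\ell_c$ by
$$\cosh\sum_c\ell_c=\sum_{S\subseteq Q,\ |S|\ \rm even}\ \prod_{c\in S}\sinh\ell_c\prod_{c\in Q\setminus S}\cosh\ell_c .$$
Let $\oint$ denote the average over $|\zeta|=1$. Then
$$\ell^{2k}=2^kk!\oint\zeta^{-k}e^{\zeta\ell^2/2},\qquad\ell\ell'=\oint\zeta^{-1}e^{\zeta\ell\ell'}.$$
The first formula writes $\cosh\ell$ and $\ell^{-1}\sinh\ell$ as integrals of $e^{\zeta\ell^2/2}$. The respective masses are at most
$$\sum_k\frac{2^kk!}{(2k)!}<\frac52,\qquad\sum_k\frac{2^kk!}{(2k+1)!}<\frac32.$$
Split $S$ into pairs, and apply the second formula to the remaining factors $\ell_c\ell_{c'}$.

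The resulting operator has diagonal blocks $D_c+\zeta_cq_cq_c^{\mathsf T}$. Each row has at most one further block, of the form $\zeta q_cq_{c'}^{\mathsf T}$. Hence $\|D\|_*\le3\sigma=1/(4p)$. Summing over $S$ gives the factor $(\frac52+\frac32)^{|Q|}$. ∎

### 4.2 The Gaussian determinant

Let $\mathcal D:=\{D:\|D\|_*<\frac12\}$. For $D\in\mathcal D$,
$$\mathbb E\,e^{\frac12(\phi,D\phi)}=e^{\Psi(D)},\qquad\Psi(D):=-\tfrac12\operatorname{Tr}\log(1-\mathcal JD).$$
The integrand is dominated by $e^{|\xi|^2/4}$. Since $\mathcal J$ has finite rank, $\Psi$ is bounded and holomorphic on $\mathcal D$.

**Lemma 4.4.** *If $D\in\mathcal D$ and $D'$ is supported in $Q$, then the derivative of $\Psi$ in the direction $D'$ satisfies*
$$|\partial_{D'}\Psi(D)|\le\sqrt p\,|Q|\,\|D'\|_* .$$

*Proof.* We have
$$2\,\partial_{D'}\Psi(D)=\operatorname{Tr}(D'\mathcal J)+\operatorname{Tr}\big(D'\,\mathbf 1_Q\mathcal JD\,(1-\mathcal JD)^{-1}\mathcal J\big).$$
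Because $\mathcal J_{cc}=0$, the first trace involves only off-diagonal blocks of $D'$. It is at most $|Q|\|D'\|_*$ in modulus.

For each cell $c$, the Schur test and (4.1) give
$$\|\mathbf 1_c\mathcal JD\|_{\rm HS}^2\le\sum_{c''}\Big(\sum_{c'}\|\mathcal J_{cc'}\|\,\|D_{c'c''}\|_{\rm HS}\Big)^2\le p\|D\|_*^2\le\frac p4 .$$
Moreover, $\|D'\|_{\rm HS}\le|Q|^{1/2}\|D'\|_*$ and $\|(1-\mathcal JD)^{-1}\mathcal J\|\le2$. The second trace is therefore at most $\sqrt p\,|Q|\|D'\|_*$ in modulus. ∎

### 4.3 The induction

We use Carathéodory's inequality: if $u=\sum_ku_k\zeta^k$ is holomorphic with positive real part in $|\zeta|<\rho$, then $|u_k|\le2\rho^{-k}\operatorname{Re}u_0$ for $k\ge1$.

*Proof of Proposition 4.2.* By Lemma 4.3, we can represent the $w_Q$ by measures $\mu_Q$ whose total variations satisfy
$$\sup_c\sum_{Q\ni c}6^{|Q|}|\mu_Q|\le\tfrac18.\tag{4.2}$$

For $S\subseteq\mathcal C$, let $\mathcal D_S$ consist of the $D\in\mathcal D$ supported in $\mathcal C\setminus S$. For $D\in\mathcal D_S$ and $f$ bounded and holomorphic on $\mathcal D$, define
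$$Z_S[f](D):=\sum_{\{Q_i\}\ {\rm disjoint},\ Q_i\subseteq S}\ \int\prod_i\mu_{Q_i}(dD_i)\,(fe^\Psi)\Big(D+\sum_iD_i\Big).$$
The argument lies in $\mathcal D$ because its summands have disjoint supports. Put $Z_S:=Z_S[1]$ and $\langle f\rangle_S:=Z_S[f]/Z_S$. By Fubini's theorem, the quantity in the proposition is $Z_{\mathcal C}(0)$.

We prove the following by induction on $|S|$, for all $D\in\mathcal D_S$, all $c\in S$, and all $f$ with $\operatorname{Re}f>0$:

- (a) $Z_S\ne0$ and $|Z_S/Z_{S\setminus c}-1|\le\frac12$;
- (b) $\operatorname{Re}\langle f\rangle_S>0$ and $|\langle f\rangle_S-\langle f\rangle_{S\setminus c}|\le\frac12\operatorname{Re}\langle f\rangle_{S\setminus c}$.

For $S=\varnothing$ we have $Z_S=e^\Psi$ and $\langle f\rangle_S=f$, so the claims hold. Now assume them for all proper subsets of $S$. Fix $D\in\mathcal D_S$ and $c\in S$, and let $S_0:=S\setminus c$. Take $Q\subseteq S$ containing $c$, and $D'$ in the support of $\mu_Q$. Put $S':=S\setminus Q$ and $k:=|Q|$.

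*Changing the kernel.* The functional $f\mapsto\langle f\rangle_{S'}$ is linear, fixes constants, and preserves positivity of the real part. Applying it to $s-e^{i\theta}f$ with $s>\sup|f|$ gives
$$|\langle f\rangle_{S'}|\le\sup_{\mathcal D}|f|\tag{4.3}$$
for every bounded holomorphic $f$.

For $|\zeta|<2$ we have $D+\zeta D'\in\mathcal D_{S'}$, and
$$\frac d{d\zeta}\log Z_{S'}(D+\zeta D')=\langle\partial_{D'}\Psi\rangle_{S'}(D+\zeta D').$$
By (4.3) and Lemma 4.4, this derivative is at most $k/4$ in modulus. Hence
$$|Z_{S'}(D+D')|\le e^{k/4}|Z_{S'}(D)|.\tag{4.4}$$
If $\operatorname{Re}f>0$, Carathéodory's inequality applies to $\zeta\mapsto\langle f\rangle_{S'}(D+\zeta D')$ with $\rho=2$. It gives
$$|\langle f\rangle_{S'}(D+D')-\langle f\rangle_{S'}(D)|\le2\operatorname{Re}\langle f\rangle_{S'}(D).\tag{4.5}$$

*Removing cells.* We pass from $S_0$ to $S'$ by removing $k-1$ cells. By (a), each removal multiplies $|Z|$ by at most $2$. By (b), it multiplies $\operatorname{Re}\langle f\rangle$ by at most $2$, and it changes $\langle f\rangle$ by at most the value of $\operatorname{Re}\langle f\rangle$ before the removal.

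Put $\alpha:=\operatorname{Re}\langle f\rangle_{S_0}(D)$, and define
$$t(Q,D'):=\frac{Z_{S'}(D+D')}{Z_{S_0}(D)},\qquad d(Q,D'):=\langle f\rangle_{S'}(D+D')-\langle f\rangle_{S_0}(D).$$
Together with (4.4) and (4.5), the preceding observations give
$$|t|\le2^{k-1}e^{k/4}\le3^k,\qquad|d|\le(2^{k-1}-1)\alpha+2^k\alpha\le\tfrac32\,2^k\alpha .$$

*Restoring the cell $c$.* Sorting the families according to the polymer that contains $c$ gives
$$Z_S[f](D)=Z_{S_0}[f](D)+\sum_{Q:\ c\in Q\subseteq S}\int\mu_Q(dD')\,Z_{S\setminus Q}[f](D+D').$$
Consequently,
$$\frac{Z_S}{Z_{S_0}}=1+\sum_Q\int t\,d\mu_Q,\qquad\langle f\rangle_S-\langle f\rangle_{S_0}=\frac{Z_{S_0}}{Z_S}\sum_Q\int t\,d\;d\mu_Q .$$
By (4.2), the first sum is at most $\frac1{16}$ in modulus, which proves (a). The second expression is then at most $\frac{16}{15}\cdot\frac3{16}\alpha=\frac15\alpha$ in modulus, which proves (b). ∎

## 5 Time-ordered exponentials as mixtures

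Consider a single cell and an interval $I\subseteq[0,\tau]$. An atom is *carried by* $I$ if $q$ is supported in $I$, the kernel of $D$ is supported in $I\times I$, and
$$\|q\|^2\le\sigma|I|,\qquad\|D\|_{\rm HS}\le\sigma|I|.$$
Since $\tau\le1$, a product of atoms carried by disjoint intervals is again an atom.

**Lemma 5.1.** *For $k\ge1$, the iterated integral*
$$\int_{t_1<\dots<t_k,\ t_i\in I}\phi^{a_1}(t_1)\cdots\phi^{a_k}(t_k)\,dt$$
*is a mixture of atoms carried by $I$, of mass at most $(17/\sqrt\sigma)^k$.*

*Proof.* Bisect $I$, and continue to bisect every interval that contains at least three of the points $t_i$. For distinct points the procedure terminates. It partitions the simplex into countably many product sets.

Each of these sets is described by a family $\mathcal P$ of disjoint dyadic subintervals $I'$, containing $n_{I'}\in\{1,2\}$ points, with $\sum n_{I'}=k$. The iterated integral equals
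$$\sum_{\mathcal P}\prod_{I'\in\mathcal P}\ell_{I'}(\phi),$$
where $\ell_{I'}$ is an iterated integral of order $n_{I'}$ over $I'$. If $n_{I'}=1$, then $\ell_{I'}=(q,\phi)$ with $\|q\|^2=|I'|$. If $n_{I'}=2$, then $\ell_{I'}=\frac12(\phi,D\phi)$ with $D$ symmetric and $\|D\|_{\rm HS}=|I'|$.

Put $\rho_{I'}:=\big(\sigma|I|/(k|I'|)\big)^{n_{I'}/2}$. Averaging over independent phases $\zeta_{I'}$ gives
$$\prod_{I'}\ell_{I'}=\oint\prod_{I'}(\rho_{I'}\zeta_{I'})^{-1}\exp\sum_{I'}\zeta_{I'}\rho_{I'}\ell_{I'}.$$
The exponential is an atom carried by $I$. Indeed, there are at most $k$ disjoint intervals, and each contributes $\sigma|I|/k$ to $\|q\|^2$ or at most that much to $\|D\|_{\rm HS}$. The total mass is therefore at most $(k/\sigma)^{k/2}s_k$, where
$$s_k:=\sum_{\mathcal P}\prod_{I'\in\mathcal P}\big(|I'|/|I|\big)^{n_{I'}/2}.$$

Clearly $s_1=s_2=1$. For $k\ge3$, consider the first bisection that separates the points. It occurs in one of $2^j$ intervals of generation $j\ge0$, so
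$$s_k=\sum_{j\ge0}2^{j(1-k/2)}\;2^{-k/2}\sum_{i=1}^{k-1}s_is_{k-i}.$$
We claim that $s_k\le10^{k-1}/(k\sqrt{k!})$. This holds for $k=1,2$. By the Cauchy–Schwarz inequality and the identity $\frac1{i(k-i)}=\frac1k\big(\frac1i+\frac1{k-i}\big)$,
$$2^{-k/2}\sum_{i=1}^{k-1}\binom ki^{1/2}\frac1{i(k-i)}\le\Big(\sum_{i=1}^{k-1}\frac1{i^2(k-i)^2}\Big)^{1/2}\le\frac{2\pi}{\sqrt6\,k}.$$
The claim follows by induction, because $\frac{2\pi}{\sqrt6}(1-2^{-1/2})^{-1}<10$. Finally, $k^k\le e^kk!$ and $10\sqrt e<17$. ∎

The representations for different intervals are rescalings of each other, so they depend measurably on the endpoints.

For an operator-valued function, we define the mass, and the norm $\|\cdot\|_Q$, by summing over its coefficients in the monomial basis. Consider the on-site propagator
$$U_{x,I}[\phi]:=\mathcal T\exp\Big(\sqrt{\varepsilon_*}\int_I\sum_a\phi_x^a(t)\,O_x^a\,dt\Big),$$
with later times to the left. By its Dyson series, Lemma 5.1 and (2.1), the difference $U_{x,I}-1$ is a mixture of atoms carried by $I$, of mass at most
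$$\nu:=\sum_{k\ge1}\big(17\,p\,2^r\sqrt{\varepsilon_*/\sigma}\big)^k.\tag{5.1}$$
This bound does not depend on $I$, and it tends to zero with $\varepsilon_*$.

## 6 The polymer representation

Fix the constants
$$A:=24e,\qquad\tau_0:=\frac1{2\big(1+(4eA)^2rM\big)},\qquad\bar C:=\frac{8M}{1-e^{-(g-g')\tau_0/2}},$$
and then
$$\delta:=\frac1{2A+1}\min\Big\{\frac1{20},\frac1{2r\bar C}\Big\}.$$
Choose $\varepsilon_*\le\delta$ so small that $\nu\le\delta$. This is the constant of Theorem 3.1.

Throughout this section, $\lambda\in\mathbb C$ and $|\lambda|\le1$. We treat two cases:

- **(I)** $\tau=\tau_0$, $|z|\le e^{g'\tau}$, and $m\ge m_0$, where $m_0$ may depend on $|\Lambda|$.
- **(II)** $z=1$, $m=\lceil\beta/\tau_0\rceil$, and $\tau=\beta/m$.

In case (II), either $\tau_0/2\le\tau\le\tau_0$, or $m=1$ and $\tau<\tau_0/2$.

### 6.1 Decoupling the long-range interaction

The cells are $\mathcal C:=\Lambda\times\{1,\dots,m\}$. For $\phi\in L^2([0,\tau];\mathbb C^{p|\Lambda|})$, set
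$$U[\phi]:=\mathcal T\exp\int_0^\tau\Big(-H_0-\lambda V+\sqrt{\varepsilon_*}\sum_{x,a}\phi_x^a(t)O_x^a\Big)dt .$$

Divide $[0,\tau]$ into $L$ equal steps. Let $B_0$ be a symmetric square root of $-\lambda J/\varepsilon_*$, defined by the spectral theorem, so that $\|B_0\|\le1$. On each step of each of the $m$ time slabs, let $\phi$ be the constant $(L/\tau)^{1/2}B_0\xi$, with independent standard Gaussian vectors $\xi$.

This field is admissible. Within a slab its covariance is $\mathcal J=-\lambda\varepsilon_*^{-1}J\otimes\Pi$, where $\Pi$ projects onto step functions. Condition (4.1) holds because $J_{xx}=0$ and
$$\sum_y\|J_{xy}\|^2\le\sum_{a}\sum_{y,b}|J^{ab}_{xy}|^2\le p\|J\|^2 .$$

Taylor expansion on each step gives
$$\mathbb E\,U[\phi]=\Big(1-\frac\tau LH_\lambda+O(L^{-2})\Big)^L.$$
Writing $\phi_j$ for the field in slab $j$, we obtain
$$Z_m^{(L)}:=\mathbb E\operatorname{Tr}\big(z^NU[\phi_m]\cdots z^NU[\phi_1]\big)\ \xrightarrow{L\to\infty}\ Z_m:=\operatorname{Tr}\big(z^Ne^{-\tau H_\lambda}\big)^m.\tag{6.1}$$
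Both sides are entire in $(z,\lambda)$, and the convergence is locally uniform.

**Proposition 6.1.** *In cases (I) and (II), $Z_m^{(L)}\ne0$ for every $L$.*

### 6.2 Expansion within one slab

**Lemma 6.2.** *There are even operators $Y_X[\phi]\in\mathcal A_X$, depending only on the field in $X$, such that*
$$e^{\tau H_0}U[\phi]=\sum_{\{X_i\}\ \rm disjoint}\ \prod_iY_{X_i}[\phi].$$
*They satisfy $\vartheta(Y_X[\phi])=Y_X[-\phi]$ and*
$$\sup_x\sum_{X\ni x}A^{|X|}\|Y_X\|_X\le(2A+1)\delta .\tag{6.2}$$

*Proof.* An *event* with support $Z$ is one of the following: an operator $-\Phi(Z)$ or $-\lambda\mathcal V(Z)$ at a time in $[0,\tau]$, or an operator $+\Phi(Z)$ at a time in $(\tau,2\tau]$.

Expand $U[\phi]$ by Duhamel's formula around the on-site propagators, and expand $e^{\tau H_0}$ in its power series. The product becomes an integral over finite sets of events. Its integrand is the time-ordered product of the events and of the propagators $U_{x,I}$ between them.

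All these operators are even, so those with disjoint supports commute. Grouping the events according to overlaps of their supports gives
$$e^{\tau H_0}U[\phi]=\sum_{\pi\ \text{partition of }\Lambda}\ \prod_{X\in\pi}W_X[\phi].$$
Here $W_X$ is the integral over connected sets of events whose supports have union $X$, with the propagators at the sites of $X$. For $|X|=1$, the empty set of events is included.

Let $W_X^0$ be the value of $W_X$ at $\phi=0$ and $\mathcal V=0$. The same formula, applied to an arbitrary subset of $\Lambda$, then has left-hand side $1$. By induction on $|X|$, we get $W_X^0=1$ for $|X|=1$ and $W_X^0=0$ otherwise. Thus $Y_X:=W_X-W_X^0$ gives the stated expansion. The symmetry property follows from Hypothesis 2.2.

To prove (6.2), consider a term with event supports $Z_1,\dots,Z_n$. The evolution at a site is interrupted only by the events that contain it. There are therefore at most $|X|+\sum_i|Z_i|$ propagators, and those at the same site have disjoint time intervals.

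Write each propagator as $1+(U_{x,I}-1)$. Then $Y_X$ consists of the terms that contain at least one factor $U_{x,I}-1$ or one $\mathcal V$-event. Its mass is at most $\delta$ times the bound obtained by giving each propagator mass $2$ and replacing $\mathcal V$ by $\mathcal V/\delta$.

In this bound, including the weight $A^{|X|}$, the empty set of events contributes $2A$. For a nonempty set we have $|X|\le\sum_i|Z_i|$. After integration over its time, each event then contributes at most
$$y(Z):=2\tau(4A)^{|Z|}\big(|\Phi(Z)|_1+\delta^{-1}|\mathcal V(Z)|_1\big).$$
We have $\sum_{Z\ni x}|\Phi(Z)|_1\le rM$ and $4eA\,2^r<e^{r+7}$. By (2.1) and the choice of $\tau_0$,
$$\sum_{Z\ni x}e^{|Z|}y(Z)\le2\tau\big((4eA)^2rM+1\big)\le1 .$$
Lemma A.1, with $\kappa$ the identity matrix, bounds the sum over nonempty connected sets of events covering $x$ by $1$. ∎

### 6.3 Integrating out the fermions

Put $\mathsf T:=z^Ne^{-\tau K}$ and $\mathsf a:=ze^{-\tau|h|}$. Then $\|\mathsf a\|<1$ and
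$$\operatorname{Tr}\mathsf T^m=\prod_k\big(1+z^me^{-m\tau\epsilon_k}\big)\ne0.$$
For operators $A_j$ inserted at the times $j=1,\dots,m$, define
$$\langle A_m\cdots A_1\rangle:=\frac{\operatorname{Tr}(\mathsf TA_m\cdots\mathsf TA_1)}{\operatorname{Tr}\mathsf T^m}.$$

This functional obeys Wick's rule. For $j\ge j'$, its two-point function is
$$C\big((u,j),(v,j')\big)=2\Big[\big(P\,\mathsf a^{j-j'}+\bar P\,\mathsf a^{m-j+j'}\big)(1+\mathsf a^m)^{-1}\Big]_{uv}.$$
We extend $C$ antisymmetrically to all pairs of distinct labels. For $0<z\le1$ these are the standard formulas for a quasifree Gibbs state, and they extend to all our $z$ by analyticity.

Suppose that $\tau\ge\tau_0/2$. Hypothesis 2.1 gives $\|P\mathsf a^j\|_{\rm S},\|\bar P\mathsf a^j\|_{\rm S}\le Me^{-(g-g')\tau j}$. Expanding $(1+\mathsf a^m)^{-1}$ in a geometric series yields
$$\sup_{(u,j)}\sum_{(v,j')}\big|C\big((u,j),(v,j')\big)\big|\le\bar C.\tag{6.3}$$
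In the remaining case, $m=1$ and $C=2(1+e^{-\tau h})^{-1}$. Since $\tau M<\frac12$, a Neumann series gives $\|C\|_{\rm S}\le2$, and (6.3) holds again.

A *block* is a set of cells $b=X\times\{j\}$. Let $\kappa(c,c')$ be the sum of $|C|$ over the Majorana labels in the cells $c$ and $c'$, and put $\kappa(b,b'):=\sum_{c\in b,\,c'\in b'}\kappa(c,c')$. By (6.3), the row sums of $\kappa$ are at most $2r\bar C$.

**Lemma 6.3.** *Let $M_1,\dots,M_n$ be even Majorana monomials in disjoint blocks $b_1,\dots,b_n$. Their joint cumulant satisfies*
$$|\langle M_1;\dots;M_n\rangle|\le2\sum_{T}\prod_{\{i,i'\}\in T}\kappa(b_i,b_{i'}),$$
*where $T$ runs over the trees on $\{1,\dots,n\}$.*

*Proof.* In the Pfaffian given by Wick's rule, multiply each contraction between $M_i$ and $M_{i'}$ by a parameter $s_{ii'}$, with $s_{ii}=1$. The result factorizes over the connected components of the graph of nonzero parameters.

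The forest formula [1, 4] therefore expresses the cumulant as a sum over trees $T$. The term for $T$ is an average of the derivative $\prod_{\{i,i'\}\in T}\partial_{s_{ii'}}$ of this Pfaffian, over real positive semidefinite matrices $s$ with unit diagonal. Each derivative removes two Majorana operators and produces a factor $\pm C$. It remains to bound the Pfaffians of the remaining operators by $2$.

Write $s_{ii'}=e_i\cdot e_{i'}$ with unit vectors $e_i\in\mathbb R^n$. Take $n$ copies of the free system, and replace each $\gamma_u$ in $M_i$ by the self-adjoint unitary $\sum_l(e_i)_l\,\gamma_u^{(l)}$. The Pfaffian is then the expectation of a product of these unitaries in the enlarged system. By Hölder's inequality for traces, its modulus is at most
$$\Big(\frac{\operatorname{Tr}|\mathsf T|^m}{|\operatorname{Tr}\mathsf T^m|}\Big)^n.$$
In case (II) this equals $1$. In case (I) the ratio is $1+O(e^{-(g-g')\tau m})$ at fixed $|\Lambda|$, while $n\le m|\Lambda|$. The bound is thus at most $2$ for $m\ge m_0$. ∎

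*Proof of Proposition 6.1.* For a block $b=X\times\{j\}$, let $Y_b$ be $Y_X[\phi_j]$ inserted at time $j$. Lemma 6.2 and the moment–cumulant formula give
$$\operatorname{Tr}\big(z^NU[\phi_m]\cdots z^NU[\phi_1]\big)=e^{-m\tau E_0}\operatorname{Tr}\mathsf T^m\sum_{\{Q_i\}\ \rm disjoint}\ \prod_iw_{Q_i}(\phi).$$
Here
$$w_Q:=\sum_{\{b_1,\dots,b_n\}}\langle Y_{b_1};\dots;Y_{b_n}\rangle,$$
and the sum runs over the partitions of $Q$ into blocks.

The automorphism $\vartheta$ preserves the trace and fixes $\mathsf T$. It therefore preserves the cumulants, and each $w_Q$ is even.

Expand the $Y_b$ in monomials and apply Lemma 6.3. Then apply Lemma A.1 with $y(b)=24^{|b|}\|Y_b\|_b$ and $t=(2A+1)\delta$. Its assumptions hold by (6.2) and the choice of $\delta$. We obtain
$$\sum_{Q\ni c}24^{|Q|}\|w_Q\|_Q\le2t\le\tfrac1{10}.$$
Proposition 4.2 now shows that $Z_m^{(L)}\ne0$. ∎

## 7 From the absence of zeros to the gap

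*Proof of Theorem 3.1.* Fix $\lambda\in[-1,1]$, and put $\tau=\tau_0$, $\rho:=e^{g'\tau}$ and $G:=e^{-\tau H_\lambda}$. In this proof, constants may depend on the system but not on $m$.

We have $Z_m(0)=t_0^m$ with $t_0:=\langle\Omega,G\Omega\rangle>0$. By Proposition 6.1, (6.1) and Hurwitz's theorem, $Z_m(z)$ has no zeros in $|z|<\rho$ for $m\ge m_0$. Also $|Z_m(z)|\le C_1^m$ in this disc. Carathéodory's inequality therefore gives
$$\log Z_m(z)=\sum_{k\ge0}\ell_{m,k}z^k,\qquad|\ell_{m,k}|\le C_2\,m\rho^{-k}.$$
The coefficients are real, because $Z_m>0$ on $[0,1]$.

At $z=0$, the matrix $z^NG=|\Omega\rangle\langle\Omega|G$ has rank one and the nonzero eigenvalue $t_0$. Near $z=0$ it thus has a simple analytic eigenvalue $t(z)$, and its part in the complementary spectral subspace is $O(z)$. Hence
$$Z_m(z)=t(z)^m+O(z^m)\qquad(z\to0).$$
Writing $\log t(z)=\sum_k\ell_kz^k$, we conclude that $\ell_{m,k}=m\ell_k$ for $k<m$. In particular, $|\ell_k|\le C_2\rho^{-k}$.

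Put $\ell:=\sum_k\ell_k$. Evaluating the two series at $z=1$ gives
$$\log\operatorname{Tr}e^{-m\tau H_\lambda}=m\ell+O(m\rho^{-m}).$$
Let $\mathsf E_0\le\mathsf E_1\le\cdots$ be the eigenvalues of $H_\lambda$, counted with multiplicity. Then
$$\sum_ie^{-m(\tau\mathsf E_i+\ell)}=1+O(me^{-m\tau g'}).$$
Letting $m\to\infty$ shows that $\tau\mathsf E_0+\ell=0$, that $\mathsf E_0$ is simple, and that $\mathsf E_1-\mathsf E_0\ge g'$. ∎

*Proof of Theorem 3.2.* Use case (II) of Proposition 6.1, and apply Hurwitz's theorem in $\lambda$. The limit in (6.1) is $\operatorname{Tr}e^{-\beta H_\lambda}$, which is nonzero at $\lambda=0$. It therefore has no zeros in the unit disc.

For operators $A_i$ we have
$$\Big\|\sum_{i,j}J_{ij}A_iA_j\Big\|\le\|J\|\sum_i\|A_i\|^2,\tag{7.1}$$
as one sees by writing the sum as a row times $J\otimes1$ times a column. Hence $\|H_J+V\|\le(\frac p2+1)\varepsilon_*|\Lambda|$.

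The inequality $|\operatorname{Tr}e^X|\le\operatorname{Tr}e^{(X+X^*)/2}$ shows that the free energy $F_\beta$ satisfies
$$\operatorname{Re}F_\beta(\lambda)\ge F_\beta(0)-\big(\tfrac p2+1\big)\varepsilon_*|\Lambda|.$$
Carathéodory's inequality gives the bound on its coefficients. For real $\lambda$, $F_\beta$ converges to the ground-state energy as $\beta\to\infty$. Vitali's theorem gives the last assertion. ∎

## 8 The infinite-volume limit and spin systems

*Proof of Corollary 3.3.* Let $\chi_n$ be the best constant in the first assertion, and write $H=H^{(n)}$. The ground state is unique, hence invariant under $\vartheta$, so $\omega_n(O(f))=0$. The gap then gives
$$2g'\,\omega_n(O(f)^2)\le\omega_n\big([O(f),[H,O(f)]]\big).$$

Put $F_x:=\sum_af_x^aO_x^a$. A term of $H_0+V$ with support $X$ contributes at most $4p|X|\sum_{x\in X}|f_x|^2$ times its norm. These terms together contribute at most $C\|f\|_2^2$.

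Let $J^{x,a}$ be the row of $J$ with index $(x,a)$. The contribution of $H_J$ is the expectation of
$$\sum_{x,a}[F_x,[O_x^a,F_x]]\,O(J^{x,a})-\sum J^{ab}_{xy}\,[O_x^a,F_x]\,[O_y^b,F_y].$$
The first sum has expectation at most $C\sqrt{\chi_n}\,\|f\|_2^2$, by the Cauchy–Schwarz inequality and $\|J^{x,a}\|_2\le\|J\|$. The second has norm at most $C\|f\|_2^2$, by (7.1). Hence $2g'\chi_n\le C(1+\sqrt{\chi_n})$, and the $\chi_n$ are bounded by some $\chi$. The bound passes to $\omega$ for finitely supported $f$.

Now let $A\in\mathcal A_X$, and let $Y\supseteq X$ be finite. The terms of $[H_J,A]$ that involve a site outside $Y$ add up to
$$\sum_{x\in X,\,a}[O_x^a,A]\;O(\mathbf 1_{\Lambda_n\setminus Y}J^{x,a}).$$
Their contribution to $\omega_n(A^*[H^{(n)},A])$, and also to $\omega(A^*[H^{(n)},A])$, is at most
$$2\|A\|^2\sqrt\chi\sum_{x\in X,\,a}\|\mathbf 1_{\Gamma\setminus Y}J^{x,a}\|_2.$$
This tends to zero as $Y\nearrow\Gamma$, uniformly in $n$. For fixed $Y$, the remaining terms of $[H^{(n)},A]$ converge in norm.

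The stated limit therefore exists. It equals the limit of $\omega_n(A^*[H^{(n)},A])$ along any subsequence for which $\omega_n\to\omega$. The finite-volume gap inequality passes to this limit. ∎

*Proof of Theorem 3.5.* Regard $\mathbb C^r$ as the one-particle sector of $r$ fermionic modes at $x$. Let $H_0$ be the second quantization of $\bigoplus_x(k_x-\Delta/2)$. Its matrix $h$ is block diagonal and satisfies Hypothesis 2.1 with $g=\Delta/2$ and a constant depending only on $r,M,\Delta$.

Extend $O_x^a$ and $\mathcal V(X)$ by zero to the sectors in which some site of their support is not singly occupied. The extensions are even and have the same norms. The second quantization of the $u_x$ verifies Hypothesis 2.2. Theorem 3.1 applies with $g'=\Delta/3$.

The particle number at each site commutes with $H_\lambda$. The unique ground state depends continuously on $\lambda\in[0,1]$, so its occupation numbers are constant in $\lambda$. They all equal one at $\lambda=0$. On the singly occupied sector, $H_1$ is the spin Hamiltonian up to a constant. The spin Hamiltonian thus inherits the unique ground state and the gap. ∎

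## Appendix A Auxiliary estimates

The following two estimates are standard.

**Lemma A.1 (Summation over trees).** *Let $\kappa$ be a nonnegative symmetric matrix on a finite set, with row sums at most $\bar\kappa$. For subsets $b,b'$, put $\kappa(b,b'):=\sum_{v\in b,\,v'\in b'}\kappa(v,v')$. Let $y(b)\ge0$ satisfy*
$$\sup_v\sum_{b\ni v}e^{|b|}y(b)\le t\le1/\bar\kappa .$$
*Then, for every $v$,*
$$\sum_{n\ge1}\frac1{(n-1)!}\sum_{b_1\ni v}\ \sum_{b_2,\dots,b_n}\ \prod_iy(b_i)\sum_T\prod_{\{i,i'\}\in T}\kappa(b_i,b_{i'})\le t,$$
*where $T$ runs over the trees on $\{1,\dots,n\}$.*

*Proof.* Let $t_j(b)$ be the contribution of the trees with root $b_1=b$ and depth at most $j$. Then $t_0=y$ and
$$t_{j+1}(b)=y(b)\exp\sum_{b'}\kappa(b,b')\,t_j(b').$$
If $t_j(b')\le e^{|b'|}y(b')$ for all $b'$, the exponent is at most $|b|\bar\kappa t\le|b|$. The same bound therefore holds for $t_{j+1}$. Let $j\to\infty$ and sum over $b\ni v$. ∎

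**Lemma A.2 (Decay of the free propagator).** *Let $\Lambda$ be a metric space whose balls of radius $\ell$ contain at most $C_0(1+\ell)^d$ points. Suppose that*
$$\sup_u\sum_ve^{\mu\operatorname{dist}(u,v)}|h_{uv}|\le C_h\quad\text{for some }\mu>0,\qquad\operatorname{spec}(h)\cap(-g_0,g_0)=\varnothing .$$
*Then Hypothesis 2.1 holds for each $0<g<g_0$, with $M$ depending only on $C_0,d,r,\mu,C_h,g_0,g$.*

*Proof.* The boundary of the rectangle $[g,C_h+g_0]+i[-g_0,g_0]$ encloses exactly the positive spectrum of $h$. Its distance from the spectrum is at least $g_0-g$.

For $\zeta$ on this contour, conjugate $h$ by $e^{\mu'\operatorname{dist}(u,\cdot)}$ with $\mu'>0$ small. This changes $h$ by at most $(g_0-g)/2$ in norm, and a Neumann series gives the Combes–Thomas bound
$$|(\zeta-h)^{-1}_{uv}|\le\frac2{g_0-g}\,e^{-\mu'\operatorname{dist}(u,v)}.$$
By polynomial growth, the resolvent is bounded in the Schur norm. Integrate it against $e^{-s\zeta}$, whose modulus on the contour is at most $e^{-gs}$. ∎
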